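\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,url}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\St}{\mathbb{S}_2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TDC}{\mathrm{TDC}}
\newcommand{\Bet}{\mathrm{Bet}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\case}[1]{\smallskip\noindent\emph{Case: #1.}}
\newcommand{\claim}[2]{\smallskip\noindent\textbf{Claim #1:} \emph{#2}\par}

\title{Reconstruction of dated and undated trees from constraints:\\ a complexity dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

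\begin{document}
\maketitle

\begin{abstract}
Partial knowledge of a rooted tree can be written as constraints on ancestry, lowest common ancestors and the relative dates of vertices. Some kinds of constraints can be tested for consistency efficiently and others lead to NP-complete problems. The border is known for a single lineage (temporal constraints) and for the leaves of undated binary trees (phylogeny constraints).

We determine the border for trees of arbitrary degree whose inner vertices may be constrained, both with and without dates. For every finite first-order constraint language that contains the basic relations, consistency is NP-complete if one of two ternary relations can be expressed, and is otherwise decided in polynomial time by a greedy refinement algorithm. A dichotomy for all first-order reducts of the binary branching semilinear order follows.
\end{abstract}

\section{Introduction}

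A rooted tree is rarely observed directly. In phylogenetics one may know that two species are closer to each other than to a third, or that two lineages coexisted because a gene passed between them. Similar information occurs in reasoning about branching time and in the description of syntax trees. The first task is always to decide whether some tree satisfies all the constraints.

Polynomial-time algorithms are known for rooted triplets \cite{ASSU}, relative divergence dates \cite{BSS} and binary relations between vertices \cite{Hirsch,BKutz}. Forbidden triplets \cite{Bryant} and quartets \cite{Steel} give NP-complete problems, and certain languages of disjunctions of binary relations have been classified \cite{BJ}. Two classifications cover all first-order definable constraints. Bodirsky and K\'ara \cite{BK} treated points on a line, and Bodirsky, Jonsson and Pham \cite{BJP} treated leaves of undated binary trees. Both results are cases of the Bodirsky--Pinsker dichotomy conjecture \cite{BPP}, and both lie outside the reach of the usual reduction to finite domains \cite{BPS}.

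For constraints on inner vertices, the classification problem goes back to Bodirsky's thesis \cite[Question 2]{Thesis}, where it is posed for the dense binary branching semilinear order $\St$. The model-complete cores of the reducts of $\St$ were determined in \cite{BBPP}. Pham and Bodirsky announced a complexity classification for these reducts in a talk \cite{Pham}; we know of no published proof. However, $\St$ has no dates, no multifurcations and no points at which lineages split. All three are needed to describe evolutionary scenarios. This leads to the following question: \emph{for which languages of constraints on ancestry, lowest common ancestors and relative dates can a consistent tree be found in polynomial time?}

We answer this question, with and without dates, for all languages that contain the basic relations ``ancestor'', ``incomparable'' and, if dates are used, ``earlier'' (Theorem~\ref{thm:main}). The dichotomy for all reducts of $\St$ is a consequence of the undated half (Corollary~\ref{cor:s2}). In view of \cite{Pham}, we claim no priority for the statement of that corollary.

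Our method comes from the reconstruction of time-consistent species trees by Lafond and Hellmuth \cite{LH}. They resolve a star tree step by step while extending a topological sort of the events. They never backtrack, because any solution can be restricted to the parts of a good split and grafted onto that split. We prove that a form of this exchange is available for \emph{every} language that cannot express forbidden triplets. We also use ideas from the two earlier classifications. Our exchange operation is a tree analogue of the operations $pp$ and $\ell\ell$ of \cite{BK}. Free sets, their three Boolean closure types, and the contraction of forced equalities come from \cite{BK,BKll}. Dominated operations are used in \cite{BK,BJP}, and binary splits are found by linear equations in \cite{BJP}.

Section~\ref{sec:prelim} fixes the notation and studies coincidences between events. Section~\ref{sec:tdc} introduces the consistency problem, the two hardness conditions and the exchange theorem. Section~\ref{sec:algo} gives the algorithm and completes the classification.

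\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Trees, cones and configurations}

We work in one tree $\T$ that contains all finite dated trees. A \emph{point} of $\T$ is a pair $x=(\theta,\varphi)$, where $\theta=\tau(x)\in\Q$ is the \emph{time} of $x$ and $\varphi\colon\{r\in\Q:r<\theta\}\to\mathbb N$ has finite support. We write $x\le y$, and call $x$ an \emph{ancestor} of $y$, if $\tau(x)\le\tau(y)$ and the map of $y$ extends that of $x$. Thus ancestors are smaller. We write $x\perp y$ if $x,y$ are incomparable, $x\prec y$ if $\tau(x)<\tau(y)$, and $x\approx y$ if $\tau(x)=\tau(y)$. The last common ancestor $x\wedge y$ is called the \emph{meet}.

The \emph{cones at $x$} are the classes of $\{y:y>x\}$ under the equivalence $y\wedge y'>x$. There are infinitely many of them. Each is \emph{directed}: every finite subset has a common strict ancestor inside it. Each cone, and also the set of points of negative time, is isomorphic to $(\T;\le,\prec)$.

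We treat two settings together. In the \emph{undated} setting $G=\mathrm{Aut}(\T;\le)$, and in the \emph{dated} setting $G=\mathrm{Aut}(\T;\le,\prec)$. A \emph{configuration} is a finite tuple $s=(s_v)_{v\in V}$ of points. Its \emph{events} are the meets $s_{vw}=s_v\wedge s_w$. They are the \emph{entries} $s_v$ and the \emph{forks} $s_{vw}$ with $s_v\perp s_w$. Three pairwise incomparable entries \emph{display} the triplet $uv|w$ if $s_{uv}>s_{uw}$.

The \emph{type} of $s$ records the relation $\le$ between its events and, in the dated setting, also $\prec$. Two configurations have the same type exactly when they lie in the same $G$-orbit. This is the usual back-and-forth argument; in the dated setting one first matches the times by an automorphism of $(\Q;<)$. To \emph{place} a configuration means to replace it by one of the same type.

\subsubsection*{Languages and polymorphisms}

A \emph{language} $\Gamma$ is a finite set of relations on $\T$, each a union of types, that contains $<$, $\perp$ and, in the dated setting, $\prec$. There are finitely many types of each length. Hence $\Gamma$ is $\omega$-categorical, and the unions of types are exactly the first-order definable relations. We fix $\Gamma$ throughout.

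An \emph{endomorphism} is a map $\T\to\T$ that preserves all relations of $\Gamma$. A \emph{polymorphism} is such a map $\T^2\to\T$, applied to configurations coordinatewise. Elements of $G$ and projections are examples, and these maps are closed under composition. They preserve comparability, since two points are comparable exactly when they have a common strict descendant. Put $\gen{t,s}=\{f(t,s):f\text{ a polymorphism}\}$.

We use two standard facts on $\omega$-categorical structures \cite{BN,Book}. First, $\gen{t,s}$ and the set of endomorphic images of a tuple are \emph{pp-definable}, that is, definable by conjunction and existential quantification. Such relations can be added to $\Gamma$ without changing the complexity of consistency. Second, \emph{compactness}: given conditions on the types of finite tuples of values of an operation, if every finite set of conditions is met by a polymorphism (endomorphism), then all are met by a single one.

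If $f$ is a polymorphism and $X,Y$ are cones, then $f(X\times Y)$ is directed. If also $X\perp X'$ and $Y\perp Y'$, then $f(X\times Y)\perp f(X'\times Y')$. The meet of a point of the first set and a point of the second is therefore independent of the two points chosen. The same holds for endomorphisms.

\subsubsection*{Ties}

A \emph{tie} in a configuration is a coincidence of one of the following kinds.
\begin{description}\itemsep0pt
\item[(T1)] Three pairwise incomparable entries have the same pairwise meets.
\item[(T2)] An entry equals a fork.
\item[(T3)] Two distinct entries are simultaneous.
\item[(T4)] An entry and a fork are distinct and simultaneous.
\item[(T5)] Two distinct forks are simultaneous.
\end{description}
A kind is \emph{stable} if all endomorphisms preserve all ties of that kind. In the undated setting, (T3)--(T5) do not count as ties and are called unstable by convention. A configuration is \emph{stable} if all its ties are of stable kinds. Let $\sim$ denote $\approx$ if (T3) is stable, and equality otherwise.

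\begin{lemma}\label{lem:ties}
\begin{enumerate}\itemsep0pt
\item[(a)] Endomorphisms preserve displayed triplets, the relation $s_u<s_{vw}$ and, in the dated setting, the relation $\prec$ between events.
\item[(b)] Endomorphisms preserve the type of a stable configuration. Every configuration has a stable endomorphic image.
\item[(c)] Stability of (T2) or (T5) implies that of (T1), and stability of (T4) implies that of (T2). If (T2) is stable, then all or none of (T3)--(T5) are.
\item[(d)] Let $f$ be a polymorphism. If $t$ and $s$ have a tie of the same stable kind at the same indices, then so does $f(t,s)$. Moreover, $f$ preserves $\sim$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e$ be an endomorphism. It is an order embedding, since it preserves $<$ and $\perp$.

(a) A triplet $uv|w$ is witnessed by a point $z<s_u,s_v$ with $z\perp s_w$. The relation $s_u<s_{vw}$ is witnessed by a point $z$ with $s_u<z<s_v,s_w$. Now let $s_{vw}\prec s_{v'w'}$ and choose $z'<s_{v'w'}$ with $s_{vw}\prec z'$. Then $e(z')\le e(s)_{v'w'}$. If $s_v,s_w$ are comparable, we are done. Otherwise choose $z\prec z'$ with $s_{vw}<z<s_v$, and note that $e(s)_{vw}<e(z)\prec e(z')$.

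(b) The undated type is determined by the types of triples, and so by the order of the entries, the relations in (a) and the ties (T1), (T2). The dated type adds only the time order of the events. This gives the first statement. A tie is specified by one or two points and some cones at them, and $G$ is transitive on these data for each kind. Hence each tie of an unstable kind is destroyed by some endomorphism. By (a), no endomorphism creates a tie (T1) or (T2), so we may destroy the unstable ones in turn. After that, endomorphisms create no ties at all, and we destroy the remaining unstable ones.

(c) Write $\hat e(x)$ for any point $e(y)\wedge e(y')$ with $y,y'$ in different cones at $x$, so that $e(x)\le\hat e(x)$. Preserving (T2) means $\hat e(x)=e(x)$. Preserving (T3), (T4), (T5) means $e(x)\approx e(x')$, $e(x)\approx\hat e(x')$, $\hat e(x)\approx\hat e(x')$, respectively, for distinct simultaneous $x,x'$. The statements that assume (T2) follow. Under (T5), the three meets in the image of a tie (T1) are simultaneous and pairwise comparable, hence equal. Under (T4), three distinct simultaneous points give $e(x)\approx\hat e(x')\approx e(x'')\approx\hat e(x)$, hence $e(x)=\hat e(x)$.

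(d) Let $\alpha\in G$ carry the points and cones of the first tie to those of the second, and use the endomorphism $x\mapsto f(x,\alpha x)$. If (T3) is stable, $x\approx x'$ and $y\approx y'$, compare both $f(x,y)$ and $f(x',y')$ with $f(x'',y'')$ for new points $x''\approx x$ and $y''\approx y$.
\end{proof}

\section{Tree Description Consistency}\label{sec:tdc}

\noindent The \textsc{Tree Description Consistency} problem $\TDC(\Gamma)$:

\noindent\textbf{Given:} A finite set $V$ of variables and constraints $R(v_1,\dots,v_k)$ with $R\in\Gamma$.

\noindent\textbf{Question:} Does some configuration $s\colon V\to\T$ satisfy all constraints?

\medskip
This is the constraint satisfaction problem (CSP) of $\Gamma$. It is in NP, since the type of a solution is a certificate. By Lemma~\ref{lem:ties}(b), a solvable instance has a stable solution.

Fix triples $a,b$ of pairwise incomparable points with $\tau(a_i)=\tau(b_i)=i$ and with all forks at negative times, such that $a$ displays $12|3$ and $b$ displays $23|1$. Fix also two points $x<y$. The hardness conditions are as follows.
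\begin{description}\itemsep0pt
\item[(H1)] Every stable member of $\gen{a,b}$ displays $12|3$ or $23|1$.
\item[(H2)] Every $z\in\gen{(x,x,y),(x,y,x)}$ satisfies $z_1=z_2<z_3$ or $z_1=z_3<z_2$.
\end{description}

\begin{proposition}\label{prop:hard}
If (H1) or (H2) holds, then $\TDC(\Gamma)$ is NP-complete.
\end{proposition}
\begin{proof}
Given triples $(u,v,w)$ of distinct leaves, it is NP-hard to decide whether some binary tree displays $uv|w$ or $vw|u$ for each of them \cite[Section 2.6.2]{Bryant}. Assume (H1). Require the leaves to be pairwise incomparable, and for each triple add new variables $u'<u$, $v'<v$, $w'<w$ with $(u',v',w')\in\gen{a,b}$. A suitable binary tree gives a solution if we put its forks at negative times and its leaves at time $4$. Conversely, a stable solution displays the required triplets, and so does any binary refinement of its tree.

The CSP of the relation in (H2) over $(\Q;<)$ is NP-hard; it is the relation $T_3$ of \cite{BK}. An instance is solvable over $\Q$ exactly when it is solvable over $\T$: embed $\Q$ as a chain in one direction, and apply $\tau$ in the other.
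\end{proof}

Until Theorem~\ref{thm:main} we assume that both conditions fail.

\begin{lemma}\label{lem:split}
There are a polymorphism $f$, points $p,q,\mu$, distinct cones $X_0,X_1$ at $p$ and distinct cones $Y_0,Y_1$ at $q$, such that each $f(X_i\times Y_j)$ lies in one cone $g(i,j)$ at $\mu$, and $g$ depends on both arguments. If (T1) is unstable, then $g$ takes two values.
\end{lemma}
\begin{proof}
Choose $f$ such that $f(a,b)$ is stable and displays neither $12|3$ nor $23|1$. Put $p=a_{13}$ and $q=b_{13}$, and name the cones so that $a_1,a_2\in X_0$, $a_3\in X_1$, $b_1\in Y_0$ and $b_2,b_3\in Y_1$. The entries of $f(a,b)$ and the point $f(a_3,b_1)$ represent the four sets $Q_{ij}=f(X_i\times Y_j)$. After composing $f$ with an endomorphism, these four points form a stable configuration. Let $\mu$ be their meet.

The set $Q_{ij}$ is directed and incomparable to $Q_{1-i,1-j}$, so it lies in one cone at $\mu$. By the choice of $\mu$, the map $g$ is not constant. If it depended only on $i$ or only on $j$, then $f(a,b)$ would display $12|3$ or $23|1$. Three values of $g$ would give a tie (T1).
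\end{proof}

The next operation keeps the part of $t$ before time $0$ and grafts a restriction of $s$ onto each lineage present at that time.

\begin{theorem}[Exchange]\label{thm:exchange}
There is a polymorphism $F$ such that all configurations $F(t,s)$ are stable, and $F(x,y)<F(x',y')$ whenever
\begin{description}\itemsep0pt
\item[(X1)] $x<x'$ and $\tau(x)<0$, or
\item[(X2)] $y<y'$ and $\tau(x\wedge x')>0$.
\end{description}
\end{theorem}
\begin{proof}
Take $f$ from Lemma~\ref{lem:split}. Choose $i,j$ such that neither $g(i,\cdot)$ nor $g(\cdot,j)$ is constant, and put $X=X_i$, $Y=Y_j$. For $y\in Y$, the point $f(p,y)$ has descendants in both $f(X_0\times Y)$ and $f(X_1\times Y)$. This and the symmetric argument give
\begin{equation}\label{eq:threshold}
f(p,y),\ f(x,q)\ \le\ \mu\ <\ f(x',y')\qquad(x,x'\in X,\ y,y'\in Y).
\end{equation}
A \emph{barrier} is a pair $x_1<x_2$ with $f(x_1,y)<f(x_2,y')$ for all $y,y'\in Y$. Thus $(p,x_2)$ is a barrier for each $x_2\in X$. An \emph{inversion} in a cone $Z$ consists of $x'<x$ in $Z$ and $y<y'$ in $Y$ with $f(x,y)<f(x',y')$.

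\claim{1}{If $Z$ has no inversion, then every pair $x_1<x_2$ in $Z$ is a barrier.}
Given $y,y'\in Y$, choose $y_0<y,y'$ in $Y$ and $x_1<x<x_2$. The points $f(x_1,y)$ and $f(x,y_0)$ are comparable and do not form an inversion. Hence $f(x_1,y)\le f(x,y_0)<f(x_2,y')$, which proves Claim 1.

\smallskip
So if $X$ has no inversion, we obtain one by interchanging the arguments of $f$, and $(p,X)$ with $(q,Y)$. As \eqref{eq:threshold} is symmetric, we may assume that $X$ has an inversion.

Let $W\subseteq\T^2$ be finite and let $t,s\colon W\to\T$ be the projections. We consider two sorts of conditions on $u\in\gen{t,s}$.
\begin{itemize}\itemsep0pt
\item The \emph{early condition} of a point $z$ of negative time asks for a witness $z'$ with the following property. Each of $<,>,\perp$ (and $\prec,\succ$ in the dated setting) that holds between $z$ and some $t_v$ also holds between $z'$ and $u_v$.
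\item If $s_w<s_{w'}$, and $t_w,t_{w'}$ are comparable and of positive time, the \emph{late condition} of $(w,w')$ is $u_w<u_{w'}$.
\end{itemize}
Each condition is pp-definable. All early conditions hold for $t$, and all late ones for $s$.

\claim{2}{Let $u,u'\in\gen{t,s}$. If $u$ satisfies the early condition of $z$ and $u'$ the late condition of $(w,w')$, then they can be placed so that $f(u,u')$ satisfies both.}
A sufficiently close ancestor of a witness is again a witness, so $u$ has witnesses $z_1<z_2$. The points $u_w,u_{w'}$ are comparable. We select a barrier $(x_1,x_2)$ and an inversion $(x',x,y,y')$. We then place $u$ with $z_1=x_1$, $z_2=x_2$ and with $u_w,u_{w'}$ strictly between $x'$ and $x$. Here ``between'' refers to $\prec$ in the dated setting and to $<$ otherwise.

In the dated setting $z_2\prec u_w,u_{w'}$, so an inversion in $X$ and a barrier $(p,x_2)$ with $x_2<x'$ allow this. The same choice works in the undated setting if $z<t_w,t_{w'}$. In the remaining case $z\perp t_w,t_{w'}$, so $z_1\perp u_w,u_{w'}$ and we need $x_1\perp x'$. Take a cone $Z\perp p$. If $Z$ has an inversion, use it with a barrier $(p,x_2)$. If not, use a barrier in $Z$ and the inversion in $X$.

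Place $u'$ strictly above some $y_0\in Y$, with $u'_w<y$ and $y'<u'_{w'}$. Then $f(u_w,u'_w)$ precedes $f(x,y)<f(x',y')$, which precedes $f(u_{w'},u'_{w'})$, again with respect to $\prec$ or $<$. The first and last of these points are comparable, so the late condition holds.

We show that $z'=f(x_2,y_0)$ witnesses the early condition. Fix $v$, and choose $y^+,y^*\in Y$ with $y^+>u'_v$ and $y^*\perp u'_v$. If $u_v<x_1$, then $f(u_v,u'_v)<f(x_1,y^+)<z'$. If $u_v>x_2$, then $f(u_v,u'_v)>z'$. The same two arguments apply to $\prec$ and $\succ$. If $u_v\perp x_1$, then $f(u_v,u'_v)\perp f(x_1,y^*)<z'$, and so $f(u_v,u'_v)\perp z'$. This proves Claim 2.

\smallskip
By induction on its size, every finite set of conditions holds for some member of $\gen{t,s}$. Indeed, if both sorts occur, pick one condition of each. Let $u$ satisfy all but the chosen late condition, and $u'$ all but the chosen early one. Claim 2 supplies both, and $f$ preserves the others. By Lemma~\ref{lem:ties}(b) the result can be taken stable.

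Early conditions with $x<z<x'$ give (X1) on $W$. Late conditions give (X2) on $W$ for comparable $x,x'$. Compactness yields a single $F$ for all $W$. The general case of (X2) follows by passing through $F(x\wedge x',y'')$ with $y<y''<y'$.
\end{proof}

We fix $F$. It may still use one argument to separate points that coincide in the other. Call a polymorphism $\lambda$ \emph{dominated} if $x<x'$ implies $\lambda(x,y)<\lambda(x',y')$ for all $y,y'$. Up to an isomorphism with $\T$, restricting the first argument of $F$ to negative times gives a dominated polymorphism. So does restricting it to a cone at time $0$ and interchanging the arguments.

For dominated $\lambda$ put $e(x)=\lambda(x,x)$. Then
\begin{equation}\label{eq:sandwich}
e(x^-)<\lambda(x,y)<e(x^+)\qquad\text{whenever }x^-<x<x^+ .
\end{equation}
Choosing $x^\pm$ close to $x$, and likewise for $x'$, gives the following.
\begin{description}\itemsep0pt
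\item[(L1)] If $x\perp x'$, then $\lambda(x,y)\perp\lambda(x',y')$, and their meet is $e(x)\wedge e(x')$.
\item[(L2)] In the dated setting, $x\prec x'$ implies $\lambda(x,y)\prec\lambda(x',y')$.
\item[(L3)] For fixed $x$, the points $\lambda(x,y)$ form a chain.
\end{description}

\begin{definition}
The language $\Gamma$ is \emph{rigid} if no dominated polymorphism depends on its second argument, and \emph{flexible} otherwise.
\end{definition}

\begin{lemma}\label{lem:flex}
Let $\Gamma$ be flexible and fix a point $x_0$.
\begin{enumerate}\itemsep0pt
\item[(a)] The kinds (T2) and (T4) are unstable.
\item[(b)] If $\lambda$ is dominated, $k$ is stable, and $k_v\sim k_w$ implies $s_v\sim s_w$, then $\lambda(k,s)$ has the type of $k$.
\item[(c)] For each configuration $s$ and index $v$ there is a dominated $\lambda$ with $\lambda(x_0,s_v)<\lambda(x_0,s_w)$ whenever $s_v\prec s_w$.
\end{enumerate}
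\end{lemma}
\begin{proof}
(a) Write $x=x_1\wedge x_2$ and $y=y_1\wedge y_2$ as forks. If (T2) were stable, every dominated $\lambda$ would satisfy $\lambda(x,y)=\lambda(x_1,y_1)\wedge\lambda(x_2,y_2)$. By (L1) this does not depend on $y$. For (T4) use Lemma~\ref{lem:ties}(c).

(b) The configuration $e(k)$ has the type of $k$. By (L1), $\lambda(k,s)$ has the same forks as $e(k)$, and it keeps $<$ and $\perp$ between entries. The strict relations of Lemma~\ref{lem:ties}(a) that involve an entry persist by \eqref{eq:sandwich}. Entries related by $\sim$ remain so, and equal entries remain equal by (L3). By (a), no other coincidence involves an entry.

(c) Let $\HH$ be the set of maps $h=\lambda(x_0,\cdot)$ with $\lambda$ dominated. For $h,h'\in\HH$ and $\alpha\in G$, it contains $h\alpha$. It also contains $h\alpha h'$, by way of $\lambda(x,\alpha\lambda'(x,y))$.

Any two points have a common ancestor, so flexibility gives a dominated $\lambda_1$ and $y_1<y_2$ with $\lambda_1(x_0,y_1)\ne\lambda_1(x_0,y_2)$. Suppose that $h(z)=h(z')$ with $z<z'$. Replace $\lambda$ by $\lambda_1(\alpha\lambda(x,y),\beta y)$, where $\alpha h(z)=x_0$ and $\beta(z,z')=(y_1,y_2)$. This separates $z,z'$ and keeps all earlier separations. So for each finite set, some $h\in\HH$ is injective on all its chains.

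An \emph{$(n,d)$-tree} is a rooted tree in $\T$ with $d$ levels of simultaneous points, in which each non-leaf has $n$ children in distinct cones. Take an $(N,n^2)$-tree with $N$ large, and $h$ injective on its branches. Colour each branch by the order that $h$ induces on its levels. The pigeonhole principle, applied from the leaves to the root, gives a monochromatic $(n,n^2)$-subtree. By the Erd\H{o}s--Szekeres theorem, this contains an $(n,n)$-tree on which $h$ strictly increases along all branches or strictly decreases along all branches.

We can always obtain the increasing alternative. Suppose the decreasing one occurs for all large $n$, and let $h'$ decrease on an $(n,n)$-tree $Z$. Map the chain $h'(Z)$ by some $\alpha$ into a long branch on which some $h$ decreases. Then $h\alpha h'$ increases on $Z$.

For large $n$, place $s$ in an increasing $(n,n)$-tree, keeping its time order. By symmetry, $s_v$ can be put at a vertex that minimises $h$ on its level. Every later entry is a strict descendant of a vertex on that level, and so has a larger value.
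\end{proof}

\section{An Algorithm for the TDC Problem}\label{sec:algo}

We regard a constraint as a relation $R$ on a set $S\subseteq V$ of bounded size. Objects defined on $V$ are restricted to $S$ when needed.

\begin{definition}[Partial tree]
A \emph{partial tree} $\pi$ assigns to each variable either a point of negative time (the variable is \emph{closed}) or a cone at a point of time $0$ (it is \emph{open}). Different cones must lie at different points. The variables with a given cone form a \emph{block}.

A configuration $t$ \emph{extends} $\pi$ if $t_v=\pi_v$ for closed $v$ and $t_v\in\pi_v$ for open $v$. It \emph{fits} $\pi$ if it can be placed so as to extend $\pi$. We call $\pi$ \emph{stable} if a stable configuration fits it, and \emph{consistent} if every constraint contains a tuple that fits it.
\end{definition}

\begin{lemma}\label{lem:fit}
Let $\pi$ be stable, let $t$ extend $\pi$, and let $s$ be any configuration.
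\begin{enumerate}\itemsep0pt
\item[(a)] The set of configurations that fit $\pi$ is closed under polymorphisms.
\item[(b)] If $\Gamma$ is rigid, then $F(t,s)$ fits $\pi$ and does not depend on the choice of $t$.
\item[(c)] If $\Gamma$ is flexible, and $t_v\sim t_w$ implies $s_v\sim s_w$ for closed $v,w$, then $F(t,s)$ fits $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k$ agree with $\pi$ on closed variables and send each block to an ancestor of its cone. Choose these ancestors at distinct negative times, later than all events of $t$ of negative time. Then $k$ is stable. If $k'$ has the type of $k$, then every $u$ with $u_v=k'_v$ for closed $v$ and $u_v\ge k'_v$ for open $v$ fits $\pi$.

For (a), absorb the placements into the polymorphism $f$ and take $k'=f(k,k)$. For (b), take $k'=F(k,k)$ and use (X1). Rigidity says that $F(t_v,s_v)$ depends only on $t_v$ for closed $v$, and only on $\pi_v$ and $s_v$ for open $v$. For (c), let $s'$ agree with $s$ on closed variables and be constant on open ones. Take $k'=F(k,s')$ and use Lemma~\ref{lem:flex}(b) and (X1).
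\end{proof}

In the dated setting all blocks are \emph{active}. In the undated setting one arbitrarily chosen block is active. Let $P$ be the set of pairs $(v,w)$ in a common active block, including those with $v=w$. The \emph{move of} a configuration $t$ is the set of pairs in $P$ for which $t_{vw}$ is earliest. It depends only on the type of $t$.

In general, a \emph{move} is a non-empty set $D\subseteq P$ such that $P\setminus D$ is symmetric and transitive. It \emph{closes} the variables $v$ with $(v,v)\in D$. It \emph{splits} each block that contains at least two classes of $P\setminus D$. Carrying this out at one common time, after all previous events, and then shifting time gives a partial tree $\pi\cdot D$. A tuple $t$ on $S$ fits $\pi\cdot D$ exactly when it fits $\pi$ and $D\cap S^2$ is empty or is the move of $t$.

\begin{definition}[Good move]
Let $\pi$ be stable and consistent. A move $D$ is \emph{stable} if $\pi\cdot D$ is stable, and \emph{good} if $\pi\cdot D$ is stable and consistent.
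\end{definition}

A \emph{splitting move} closes nothing. A \emph{closing move} splits nothing, and so has the form $D_A=\{(v,w)\in P:v\in A\text{ or }w\in A\}$. Lemma~\ref{lem:ties}(c) gives the following list of stable moves.
\begin{itemize}\itemsep0pt
\item If (T2) is stable: all moves, confined to one block unless (T5) is stable.
\item If (T2) is unstable: the closing moves, confined to one block unless (T3) is stable; and the splitting moves, confined to one block unless (T5) is stable, and to two parts unless (T1) is stable.
\end{itemize}

For rigid languages, no good move can be a mistake.

\begin{proposition}\label{prop:rigid}
Let $\Gamma$ be rigid, and let $\pi$ be stable and consistent with an open variable. If the instance has a solution, then there is a good move.
\end{proposition}
\begin{proof}
Let $s$ be a solution, let $k$ extend $\pi$, and put $u=F(k,s)$. For a constraint $R$ on $S$, choose $t\in R$ extending $\pi$. Lemma~\ref{lem:fit}(b) gives $u|_S=F(t,s|_S)\in R$. So $u$ is a stable solution that fits $\pi$, and its move is good.
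\end{proof}

For flexible languages we must also detect forced coincidences. We keep an equivalence relation $E$ on $V$. For each $(v,w)\in E$ we add the constraint $v\sim w$, and we also impose it inside every constraint that contains both variables. All constraints remain closed under polymorphisms by Lemma~\ref{lem:ties}(d).

A non-empty set $A$ of variables in active blocks \emph{leads} in $t$ if the move of $t$ is $D_A$ and $t$ is $\sim$-constant on $A$. Given the latter, the former holds exactly when each active block $B$ has a point $z_B$ with
\begin{equation}\label{eq:lead}
t_v<z_B\ \ (v\in A\cap B),\qquad z_B<t_w\ \ (w\in B\setminus A),\qquad\text{and, if dated, }\ t_v\prec z_B\ \ (v\in A).
\end{equation}
Call a non-empty set $A$ of variables in active blocks \emph{free} if, for each constraint $R$ on $S$, the set $A\cap S$ is empty or leads in some tuple of $R$. That tuple need not fit $\pi$.

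\begin{proposition}\label{prop:flex}
Let $\Gamma$ be flexible. Let $\pi$ be stable and consistent with an open variable, and built from splitting moves and moves that close a single $E$-class.
\begin{enumerate}\itemsep0pt
\item[(a)] Free sets are unions of $E$-classes. An inclusion-minimal free set, if there is one, can be found in polynomial time, and every stable solution is $\sim$-constant on it.
\item[(b)] If an $E$-class $A$ is free, then $D_A$ is good.
\item[(c)] If there is a solution but no free set, then there is a good splitting move.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) An $E$-class that meets an active block lies within the active blocks. The constraints $v\sim w$ then give the first statement.

Suppose that $A$ leads in $t$, placed so that one of the entries on $A$ is $x_0$. Let $\lambda$ be dominated, $h=\lambda(x_0,\cdot)$, and $s$ arbitrary. By domination and (L2), the points $\lambda(z_B,z_B)$ satisfy \eqref{eq:lead} for $\lambda(t,s)$. Moreover $\lambda(t_v,s_v)\sim h(s_v)$ for $v\in A$. Hence
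\begin{equation}\label{eq:argmin}
\text{the set of those $v\in A$ that minimise $h(s_v)$ leads in $\lambda(t,s)$.}
\end{equation}

Let $A$ and $A'$ lead in $t,s\in R$, respectively, and let $v\in A\cap A'$. Choose $\lambda$ by Lemma~\ref{lem:flex}(c). Then the set in \eqref{eq:argmin} is $A\cap A'$. So the leading sets of $R$, together with $\emptyset$, are closed under intersection. Horn propagation therefore finds, for each variable, the least free set containing it, if any. A smallest of these is minimal.

Now let $A$ be free and let $s$ be a stable solution that is not $\sim$-constant on $A$. Then $s_v\prec s_w$ for some $v,w\in A$; in the undated setting, first place distinct entries at distinct times. Choose $\lambda$ for $s$ and $v$ by Lemma~\ref{lem:flex}(c). The minimisers of $h\circ s$ in $A$ form a proper subset $A'$. Applying \eqref{eq:argmin} to each constraint that meets $A'$ shows that $A'$ is free. So $A$ is not minimal.

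(b) Closed variables whose points are related by $\sim$ were closed together, and so are $E$-equivalent. Thus Lemma~\ref{lem:fit}(c) applies to every $s$ that respects $E$.

The move $D_A$ is stable: if $\sim$ is equality, consistency puts $A$ in one block. Consider a constraint $R$ on $S$ that meets $A$. Let $t\in R$ extend $\pi$ and let $A\cap S$ lead in $s\in R$, with points $z_B$. Then $F(t,s)\in R$ fits $\pi$. It is $\sim$-constant on $A\cap S$, because $t$ and $s$ are. Choose $x_B$ in the cone of $B$, later than all entries of $t$. By (X2), and preservation of $\prec$ in the dated setting, the points $F(x_B,z_B)$ satisfy \eqref{eq:lead} for $F(t,s)$. Hence $F(t,s)$ fits $\pi\cdot D_A$.

(c) Let $s$ be a stable solution. It has no ties (T2) or (T4). If its move closed a variable, that move would therefore be some $D_A$, and $A$ would be free. So the move contains a pair $(v_1,v_2)$ such that $s_{v_1v_2}$ is a fork earlier than all entries on active blocks.

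Let $k$ extend $\pi$ and put $u=F(k,s)$. We claim that for each $v$ in an active block and each $x\in\pi_v$, some fork of $u$ indexed by $P$ is earlier than $F(x,s_v)$. In the undated setting $s_v\perp s_{v_i}$ for some $i$, and $u_{vv_i}<F(x,s_v)$ by (L1). In the dated setting choose $y\prec s_v$ with $s_{v_1v_2}<y<s_{v_1}$, and $x'\in\pi_{v_1}$ with $x'\prec x$. Then $u_{v_1v_2}<F(x',y)\prec F(x,s_v)$.

Thus the move $D$ of $u$ is a splitting move. It is stable, since $u$ is stable and fits $\pi$. For a constraint $R$ on $S$, let $t\in R$ extend $\pi$. Then $u'=F(t,s|_S)\in R$ fits $\pi$. Let $(v,w)\in P\cap S^2$. If $s_v\perp s_w$, then $u'_{vw}=u_{vw}$ by (L1). Otherwise $u'_{vw}$ is an entry of $u'$, and by the claim it is later than the events of $D$. So $D\cap S^2$ is empty or is the move of $u'$, and $D$ is good.
\end{proof}

\subsection{Finding a Good Move}

For a constraint $R$, let $\D(R)$ consist of $\emptyset$ and the moves of those tuples of $R$ that fit $\pi$. A stable move $D$ is good exactly when $D\cap S^2\in\D(R)$ for all constraints. These are Boolean constraints of bounded arity, and they can be read off from the list of types in $R$. Such a system is solvable in polynomial time, even with prescribed values, if all its relations are closed under AND, or all under OR, or all under XOR \cite{Schaefer}. Trying each way of prescribing one or two values excludes the empty move. It remains to prove the closure properties. All tuples constructed below lie in $R$ and fit $\pi$, by Lemma~\ref{lem:fit}(a).

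\begin{lemma}\label{lem:findsplit}
A good splitting move, if one exists, can be found in polynomial time. If (T2) is stable, the same holds for arbitrary good moves.
\end{lemma}
\begin{proof}
Take $f,p,q,\mu,g$ from Lemma~\ref{lem:split}. In the dated setting, $p\prec z$ and $q\prec z'$ imply $\mu\prec f(z,z')$, by comparison with early points of $X_0$ and $Y_0$. Suppose the moves of $t$ and $t'$ are confined to a block $B$ and take place at $p$ and $q$. It follows that all events of $f(t,t')$ within other active blocks are later than $\mu$.

\case{(T1) is unstable}
Then (T2) and (T5) are unstable too. Try each active block $B$. Encode a split of $B\cap S$ into two parts by its two indicator vectors, and the empty move by the constant vectors. The vectors that encode members of $\D(R)$ include the constants and are closed under complement.

Let non-constant vectors $\sigma,\sigma'$ be witnessed by $t,t'$. Place these with $t_v\in X_{\sigma(v)}$ and $t'_v\in Y_{\sigma'(v)}$ for $v\in B\cap S$. Then $g(\sigma,\sigma')$ is constant or encodes the move of $f(t,t')$. So the vectors are closed under the Boolean operation $g$. As $g$ depends on both arguments, it is XOR or AND up to negations. In either case, closure under $g$ and complement gives closure under XOR.

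\case{(T1) is stable}
For points $x,y$ put $m(x,y)=f(x_1,y_1)\wedge f(x_2,y_2)$, where $x_1,x_2$ lie in different cones at $x$ and $y_1,y_2$ in different cones at $y$. By Lemma~\ref{lem:ties}(d), this value is unchanged when one pair $(x_i,y_i)$ is moved to unused cones. So it is independent of all choices, and $m(p,q)=\mu$. If (T2) is stable, then $m=f$.

For cones $X$ at $x$ and $Y$ at $y$, the set $f(X\times Y)$ lies in a cone $c(X,Y)$ at $m(x,y)$. Two values of $c$ differ if both arguments differ. For $y'\in Y$ and any $X\ne X'$, the point $m(x,y')$ is the meet of a point of $f(X\times Y)$ and a point of $f(X'\times Y)$. This leaves two possibilities:
\begin{itemize}\itemsep0pt
\item the \emph{column} $c(\cdot,Y)$ is injective and $m(x,y')=m(x,y)$; or
\item the column is constant and its value contains $m(x,y')$.
\end{itemize}
The same holds for the \emph{rows} $c(X,\cdot)$. If some column is constant, then no row is. At $(p,q)$ some row and some column are non-constant, by Lemma~\ref{lem:split}. After interchanging the arguments of $f$ if necessary, all rows and some column $Y^\circ$ at $(p,q)$ are injective. In particular, different columns have disjoint sets of values.

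We consider all moves if (T2) is stable, and only splitting moves otherwise. Suppose first that (T5) is unstable. Try each active block $B$, and let $t,t'$ have such moves $D,D'$ confined to $B$. Given $(v,w)\in D\setminus D'$, place these moves at $p$ and $q$, with $t'_v,t'_w\in Y^\circ$. An entry on $B$ can equal $p$ or $q$ only if (T2) is stable, and then $f=m$. So the description above applies to all entries of $f(t,t')$ on $B$. It shows that they are at least $\mu$, that $(v,w)$ and the pairs of $D'$ have meet $\mu$, and that pairs outside $D\cup D'$ have a larger meet. The move of $f(t,t')$ thus contains $D'\cup\{(v,w)\}$ and lies in $D\cup D'$. Iterating gives $D\cup D'\in\D(R)$.

If (T5) is stable, the time of $m(x,y)$ depends only on the times of $x$ and $y$. This follows from Lemma~\ref{lem:ties}(d) by comparison with a third pair. So all rows and columns are injective at every $(p',q')$ with $p'\approx p$ and $q'\approx q$, and $m(p',q')\approx\mu$. Place the moves $D,D'$ of $t,t'$ at the times of $p$ and $q$. The description above, applied in each block, shows that the move of $f(t,t')$ is $D\cup D'$.

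The conditions that $P\setminus D$ be symmetric and transitive are also closed under unions of the sets $D$. In both subcases we obtain a system closed under OR.
\end{proof}

\begin{lemma}\label{lem:findclose}
If $\Gamma$ is rigid, a good closing move, if one exists, can be found in polynomial time.
\end{lemma}
\begin{proof}
If (T3) is unstable, try each active block and consider only sets inside it. Let $t,t'\in R$ fit $\pi$ and have moves $D_A,D_{A'}$. For each active block $B$ we can choose points $o_B<o_B^+$ of times $-1$ and $0$ and a cone $Z_B$ at $o^+_B$ so that the following placement is possible. The tuple $t$ sends $A\cap B$ to $o_B$ and $B\setminus A$ into $Z_B$, and $t'$ does the same with $A'$.

By rigidity, the points
\[
c_B=F(o_B,y),\qquad d_B=F(x,o_B),\qquad d_B^+=F(x,o_B^+)
\]
do not depend on $y\in\T$ or $x\in Z_B$. They satisfy $c_B<d_B<d_B^+$. In the dated setting also $d_B\prec d^+_{B'}$ for all $B'$. Put $u=F(t,t')$ and $u'=F(t',t)$. For $v\in B$, the pair $(u_v,u'_v)$ is $(c_B,c_B)$ on $A\cap A'$, it is $(c_B,d_B)$ on $A\setminus A'$, and it is $(d_B,c_B)$ on $A'\setminus A$. Elsewhere both coordinates exceed $d_B^+$.

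Fix a polymorphism $f'$ that violates (H2). Composing with $G$, we may assume that it does so at the pair $c_B<d_B$, for the chosen block or, if (T3) is stable, for any one block. The points
\[
f'(c_B,c_B),\qquad f'(c_B,d_B),\qquad f'(d_B,c_B)
\]
are strict ancestors of $f'(d_B^+,d_B^+)$. Label them $11$, $10$, $01$. Let $\gamma$ be the Boolean operation that is $1$ exactly on the labels of the least of them. It depends only on the fixed violation. If (T3) is stable, the three times are the same for all blocks. In all cases, $\gamma(A,A')$ is empty or the move of $f'(u,u')$ is $D_{\gamma(A,A')}$.

We have $\gamma(0,0)=0$. The operation $\gamma$ is not constant, and it is not a projection because (H2) is violated. So it is AND, OR, XOR or a set difference. Closure under set difference implies closure under AND.
\end{proof}

\begin{algorithm}[ht]
\caption{Greedy refinement for $\TDC(\Gamma)$}\label{alg}
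\begin{algorithmic}[1]
\State $E\gets$ equality on $V$
\State impose $E$ on the instance; reject if a constraint is empty\label{line:start}
\State $\pi\gets$ the partial tree with the single block $V$
\While{$\pi$ has an open variable}
 \If{Lemma~\ref{lem:findsplit} or, for rigid $\Gamma$, Lemma~\ref{lem:findclose} finds a good move $D$}
  \State $\pi\gets\pi\cdot D$
 \ElsIf{$\Gamma$ is flexible and there is a minimal free set $A$}
  \If{$A$ is an $E$-class} $\pi\gets\pi\cdot D_A$
  \Else\ merge the $E$-classes in $A$ and go to Line~\ref{line:start}
  \EndIf
 \Else\ reject
 \EndIf
\EndWhile
\State \Return $\pi$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a dated or undated language. If (H1) or (H2) holds, then $\TDC(\Gamma)$ is NP-complete. Otherwise Algorithm~\ref{alg} decides $\TDC(\Gamma)$ in polynomial time and returns a solution whenever one exists.
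\end{theorem}
\begin{proof}
The first part is Proposition~\ref{prop:hard}. Suppose both conditions fail. The initial partial tree is stable and consistent. Every move applied is good, by construction or by Proposition~\ref{prop:flex}(b). A consistent partial tree without open variables is a solution.

Merging classes preserves all stable solutions by Proposition~\ref{prop:flex}(a). So rejection in Line~\ref{line:start} is correct. For rigid $\Gamma$, Lemmas~\ref{lem:findsplit} and~\ref{lem:findclose} cover all stable moves, so rejection in the loop is correct by Proposition~\ref{prop:rigid}. For flexible $\Gamma$ it is correct by Proposition~\ref{prop:flex}(c).

The stable kinds, rigidity and the Boolean operations depend only on $\Gamma$. We store $\pi$ as its sequence of moves. Each move reduces the number of pairs in a common block, so there are at most $|V|^2$ moves between restarts. There are fewer than $|V|$ restarts, and each step takes polynomial time.
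\end{proof}

\begin{remark}
Fix a bijection $\mathbb N^2\to\mathbb N$ with $(0,0)\mapsto0$. Given two points, cut both back to the earlier of their times and combine their maps by this bijection. This operation preserves $<$, $\perp$, $\prec$, $\approx$ and $z=x\wedge y$. It also preserves clauses saying that one meet is later than at least one of several others. For a language of such relations that includes the first five, all kinds are stable, and the operation violates (H2) and, once the roots of $a$ and $b$ are made simultaneous, (H1). These languages are therefore tractable.
\end{remark}

Finally we turn to $\St$, ordered so that ancestors are smaller. The orbits of its tuples are the undated types without ties \cite{BBPP}.

\begin{corollary}\label{cor:s2}
For every finite set $\Delta$ of first-order definable relations on $(\St;\le)$, the CSP of $\Delta$ is solvable in polynomial time or NP-complete.
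\end{corollary}
\begin{proof}
Let $\Bet(x,y,z)$ say that $y$ is an inner point of the path from $x$ to $z$. By \cite[Theorem 2.1]{BBPP}, either $\Delta$ is homomorphically equivalent to a reduct of $(\Q;<)$ or of the homogeneous binary leaf structure, or it has the same endomorphisms as $(\St;\Bet)$ or $(\St;<,\perp)$. In the first two cases the dichotomy is the main theorem of \cite{BK} and of \cite{BJP}, respectively.

In the third case, draw a finite subset of $\St$ as vertices of degree at most two in a tree of maximum degree three. Re-rooting at a new leaf attached to any edge preserves $\Bet$. By compactness, the endomorphic images of a three-element chain are exactly the triples in $\Bet$. So $\Bet$ is pp-definable. The formula
\[
\exists u,v\ \big(\Bet(x,u,v)\ \&\ \Bet(x',u,v)\ \&\ \Bet(u,v,y)\ \&\ \Bet(u,v,y')\big)
\]
says that a path separates $x,x'$ from $y,y'$. It expresses quartet compatibility, which is NP-hard \cite{Steel}.

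In the fourth case $<$ and $\perp$ are pp-definable, and we add them to $\Delta$. A \emph{resolution} of a configuration in $\T$ is a tuple in $\St$ with the same relations $=,<,\perp$ between entries that displays all of its triplets. One is obtained by refining multifurcations and moving entries off forks towards the root. Replace each $R\in\Delta$ by the set of configurations all of whose resolutions lie in $R$. This gives an undated language $\Gamma$. A solution over $\St$, viewed as a tie-free configuration, is a solution for $\Gamma$. Conversely, any resolution of a solution for $\Gamma$ is a solution over $\St$. Theorem~\ref{thm:main} applies.
\end{proof}

\section{Summary and Outlook}

We have classified the consistency problem for all dated and undated tree languages that contain the basic relations. There are only two sources of hardness, one concerning three leaves and one concerning three points on a lineage. If the first is absent, solutions can be restricted and grafted as in \cite{LH}. If the second is absent as well, the next event can be found by solving Horn, dual Horn or linear systems.

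The basic relations can be dropped for $\St$ because the endomorphisms of its reducts are known. To drop them for $\T$ one would need a similar description, which we have not obtained. Bodirsky's question also has a wider form, for structures \emph{interpretable} in $\St$. That form includes all finite-domain CSPs and is not settled here. Finally, we have not optimised the running time, and it would be useful to do so for the languages that arise in reconciling gene trees with species trees.

\begin{thebibliography}{99}\small\itemsep0pt
\bibitem{ASSU} A.~V. Aho, Y.~Sagiv, T.~G. Szymanski, J.~D. Ullman. Inferring a tree from lowest common ancestors with an application to the optimization of relational expressions. \emph{SIAM J. Comput.} 10, 1981.
\bibitem{Thesis} M.~Bodirsky. \emph{Constraint Satisfaction with Infinite Domains}. PhD thesis, Humboldt-Universit\"at zu Berlin, 2004. Questions numbered as at \url{https://www.lix.polytechnique.fr/~bodirsky/publications/diss-problems.html}.
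\bibitem{Book} M.~Bodirsky. \emph{Complexity of Infinite-Domain Constraint Satisfaction}. Cambridge University Press, 2021.
\bibitem{BBPP} M.~Bodirsky, D.~Bradley-Williams, M.~Pinsker, A.~Pongr\'acz. The universal homogeneous binary tree. \emph{J. Logic Comput.} 28, 2018. arXiv:1409.2170.
\bibitem{BJP} M.~Bodirsky, P.~Jonsson, T.~V. Pham. The complexity of phylogeny constraint satisfaction problems. \emph{ACM Trans. Comput. Log.} 18, 2017.
\bibitem{BK} M.~Bodirsky, J.~K\'ara. The complexity of temporal constraint satisfaction problems. \emph{J. ACM} 57, 2010.
\bibitem{BKll} M.~Bodirsky, J.~K\'ara. A fast algorithm and Datalog inexpressibility for temporal reasoning. \emph{ACM Trans. Comput. Log.} 11, 2010.
\bibitem{BKutz} M.~Bodirsky, M.~Kutz. Determining the consistency of partial tree descriptions. \emph{Artif. Intell.} 171, 2007.
\bibitem{BN} M.~Bodirsky, J.~Ne\v{s}et\v{r}il. Constraint satisfaction with countable homogeneous templates. \emph{J. Logic Comput.} 16, 2006.
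\bibitem{BPP} M.~Bodirsky, M.~Pinsker, A.~Pongr\'acz. Projective clone homomorphisms. \emph{J. Symb. Log.} 86, 2021.
\bibitem{BJ} M.~Broxvall, P.~Jonsson. Point algebras for temporal reasoning: algorithms and complexity. \emph{Artif. Intell.} 149, 2003.
\bibitem{BPS} J.~Brunar, M.~Pinsker, M.~Sch\"obi. When Darwin met Ianus: dichotomies of expressivity. arXiv:2509.04347.
\bibitem{Bryant} D.~Bryant. \emph{Building Trees, Hunting for Trees, and Comparing Trees}. PhD thesis, University of Canterbury, 1997.
\bibitem{BSS} D.~Bryant, C.~Semple, M.~Steel. Supertree methods for ancestral divergence dates and other applications. In \emph{Phylogenetic Supertrees}, Kluwer, 2004.
\bibitem{Hirsch} R.~Hirsch. Expressive power and complexity in algebraic logic. \emph{J. Logic Comput.} 7, 1997.
\bibitem{LH} M.~Lafond, M.~Hellmuth. Reconstruction of time-consistent species trees. arXiv:1910.13123, 2019.
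\bibitem{Pham} T.~V. Pham (joint work with M.~Bodirsky). Complexity classification for the binary branching semilinear-order constraint satisfaction problems. Talk at AAA92, Prague, 2016.
\bibitem{Schaefer} T.~J. Schaefer. The complexity of satisfiability problems. In \emph{Proc. STOC}, 1978.
\bibitem{Steel} M.~Steel. The complexity of reconstructing trees from qualitative characters and subtrees. \emph{J. Classification} 9, 1992.
\end{thebibliography}

\end{document}
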